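\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rX}{\widetilde{\mathcal{X}}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\map}{map}
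\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cupf}{cup}
\DeclareMathOperator{\capf}{cap}

\begin{document}
\parindent0em
\parskip0.4em

\title{Changing the color in Khovanov cohomology and stable homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a framed link with a marked component, and let $n>m\geq 0$ be colors of equal parity. We construct a spectral sequence, over $\C$, from the reduced $n$-colored Khovanov cohomology of $L$ to its reduced $m$-colored Khovanov cohomology. This categorifies the affine Weyl group symmetry of the colored Jones polynomials at roots of unity, and supplies for $\mathfrak{sl}_2$ color-lowering differentials of the kind predicted by Gukov-Sto\v{s}i\'c.

We then lift the change of color to a filtration relating the corresponding stable homotopy types, after smashing with a spectrum that is independent of the link. Finally, we extract a knot concordance invariant from each even color.
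\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorification}
The colored Jones polynomials of a link are not independent of one another. At a root of unity the affine Weyl group of $\mathfrak{sl}_2$ acts on the colors, and the reduced polynomials of two colors in one orbit agree \cite{KM,Le}. This is part of the reason that finitely many colors suffice for the Reshetikhin-Turaev invariants of $3$-manifolds. For knots it is among the congruences expressed by Habiro's cyclotomic expansion \cite{Habiro}.

The polynomials have been categorified one color at a time, by Khovanov \cite{KhCol}, Cooper-Krushkal \cite{CK} and Rozansky \cite{Roz} among others. Gukov-Sto\v{s}i\'c \cite{GS} and Gorsky-Gukov-Sto\v{s}i\'c \cite{GGS}, working mainly with HOMFLYPT cohomology, predicted that relations between colors should be categorified by \emph{colored differentials}, which turn the theory of one color into that of a smaller color. The closest general results are due to Wedrich \cite{Wedrich}, who obtained color-reducing spectral sequences from deformations of $\mathfrak{sl}_N$ cohomology colored by exterior powers. For $\mathfrak{sl}_2$, exterior powers do not reach beyond the color $1$.

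We construct such differentials for all colors of $\mathfrak{sl}_2$. Throughout, $L$ is a framed link with one marked and oriented component. We write $\rKh_n(L)$ for Khovanov's reduced cohomology \cite{KhCol}, with the marked component colored by $n$ and the others by $1$. It is finitely generated and has a cohomological degree $i$ and a quantum degree $j$. Its Euler characteristic is the reduced colored Jones polynomial $\widetilde J_n(L)$.

\begin{theorem}\label{thm:main}
Let $n>m\geq0$ and $n+m=2r$ with $r\in\Z$. There are bigraded vector spaces $W_k$ with differentials $\partial_k$ of bidegree $(1+2kr,\,2k(r+1))$, for $k\geq1$, which are invariants of $L$ and satisfy
\[ W_1=\rKh_n(L;\C),\qquad W_{k+1}=H(W_k,\partial_k),\qquad W_\infty\cong\rKh_m(L;\C). \]
The last isomorphism preserves the grading $w=(r+1)i-rj$.
\end{theorem}

Taking Euler characteristics returns the symmetry $\widetilde J_n(L)=\widetilde J_m(L)$ at $q^{r+1}=(-1)^r$. Up to sign, the bidegree of $\partial_2$ is the specialization at $a=q^2$ of the degree of the negative colored differential of \cite{GGS}. The differential $\partial_1$ is shorter than this. We make no claim about HOMFLYPT cohomology, or about colors of opposite parity.

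\subsection{Spacification}
Lobb-Orson-Sch\"utz \cite{LOS} and Willis \cite{Willis} extended the Lipshitz-Sarkar stable homotopy type \cite{LS} to colored links. Two computations in \cite{LOS} suggest that the color can drop. In high quantum degrees, the $2$-colored trefoil has the cohomology of the $2$-colored unknot, and the $(2,1)$-colored Hopf link has the cohomology of the unlink. In both cases the component colored $2$ behaves as if colored $0$ (compare also \cite{CHK}). The case $(n,m)=(2,0)$ of Theorem~\ref{thm:main} is the reduced form of this phenomenon.

Such relations need not lift to spectra. The stable homotopy type does distinguish the two links just mentioned \cite{LOS}. Moreover Stoffregen-Willis \cite{SW}, in proving the conjecture of \cite{LOS} on the $3$-colored unknot, showed that one of Hogancamp's periodicity operators \cite{Hog} has no lift. Nevertheless the change of color can be spacified. Below, $\rX_n(L)=\bigvee_j\rX^j_n(L)$ is the finite spectrum of Definition~\ref{def:spectrum}, which has $H_{-i}(\rX_n^j(L))=\rKh{}_n^{i,j}(L)$. We assign bidegrees to the homology of any graded spectrum in this way.

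\begin{theorem}\label{thm:spectral}
For each $r\geq1$ there is a graded spectrum $\cT_r=\bigvee_j\cT_r^j$ with the following properties.
\begin{enumerate}
\item As a bigraded abelian group,
\[ H_*(\cT_r)\cong\Lambda[\theta_1,\dots,\theta_r]\otimes\Z[v_1,\dots,v_{r-1},v_r^{\pm1}], \]
where $\theta_a$ has bidegree $(2a-1,2a)$ and $v_a$ has bidegree $(2a,2a+2)$.
\item For every $L$ and all $n>m\geq 0$ with $n+m=2r$, the spectrum $\rX_m(L)\wedge\cT_r$ has a filtration, finite in each quantum degree, whose successive quotients are the spectra $\rX_n(L)\wedge\cT^j_r$ for $j\in\Z$.
\end{enumerate}
\end{theorem}

So, at the price of the factor $\cT_r$, there is a color-lowering spectral sequence over the integers and in every generalized homology theory.

\subsection{Concordance results}
For a $0$-framed knot $K$, the space $\rKh_0(K;\C)$ is a copy of $\C$ in bidegree $(0,0)$. By Theorem~\ref{thm:main}, exactly one class of $\rKh_{2r}(K;\C)$ survives, and its bidegree is $\vartheta_r(K)\cdot(r,r+1)$ for an integer $\vartheta_r(K)$. This parallels Rasmussen's use of the Lee spectral sequence \cite{Ras}.

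\begin{corollary}\label{cor:conc}
For every $r\geq1$ the integer $\vartheta_r$ is a smooth concordance invariant. It vanishes on the unknot and is positive on the right-handed trefoil.
\end{corollary}

\subsection{Plan of the paper}
Our model is a fact from skein theory. At the relevant root of unity, the Jones-Wenzl projector on $r$ strands is killed by every turnback, including those at its sides. Bending its legs therefore gives an intertwiner between the colors $m$ and $n$ (compare \cite{GL}).

In Section~\ref{sec:vertex} we replace this projector by a rank one module over Khovanov's arc ring, and show that it slides along a link, changing the color as it goes. In Section~\ref{sec:ss} we use the cohomology of a Grassmannian to build a functor that kills all turnbacks but not this module, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec:lift} contains the proof of Theorem~\ref{thm:spectral}. In Section~\ref{sec:examples} we prove Corollary~\ref{cor:conc} and discuss examples.

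\section{A vertex that changes the color}\label{sec:vertex}

\subsection{Grading and other conventions}
We use Bar-Natan's category of smoothings and dotted cobordisms \cite{BN}, with Frobenius algebra $A=\Z[x]/(x^2)$. As in \cite{LOS}, the letters $h$ and $q$ denote cohomological and quantum shifts, and a crossing is assigned the complex
\[ (hq)^{-1/2}\,(0\text{-smoothing})\longrightarrow(hq)^{1/2}\,(1\text{-smoothing}). \]
The complex $\langle D\rangle$ of a tangle diagram is then invariant under Reidemeister moves II and III with no shift. A morphism has \emph{bidegree} $(i,j)$ if it raises the two degrees by $i$ and $j$. Thus a saddle has bidegree $(0,-1)$ and a dot has bidegree $(0,-2)$.

Number $2r$ points around the boundary of a disc. The arc ring $H_r$ of \cite{KhTangle} is the ring of morphisms between the crossingless matchings of these points. It is generated by identities, saddles and dots. Our modules are graded and finitely generated, and a module $M$ has a component $M(a)$ for each matching $a$. The matchings themselves correspond to the indecomposable projective modules.

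A tangle diagram in an annulus, with $2r$ inner and $2r'$ outer endpoints, gives a bounded complex of exact functors from $H_r$-modules to $H_{r'}$-modules. This is compatible with gluing \cite{KhTangle,LLS2}. In particular, turnbacks at the points $p$ and $p+1$, for $1\leq p<2r$, give exact functors
\[ \cupf_p\colon H_{r-1}\text{-mod}\to H_r\text{-mod},\qquad \capf_p\colon H_r\text{-mod}\to H_{r-1}\text{-mod}, \]
which are biadjoint up to shifts. The component $(\capf_pM)(b)$ is that of $M$ at the matching obtained by inserting an arc $(p,p+1)$ into $b$. The component $(\cupf_pM)(a)$ is that of $M$ at the matching obtained by joining the ends $p$ and $p+1$ of $a$, tensored with $A$ if this closes off a circle.

Let $\Z_a$ be the module with $\Z$ in degree $0$ at the matching $a$, and nothing else. Dots and saddles act on it by zero. Let $\rho_r$ be the matching that joins $p$ to $2r+1-p$ for all $p$.

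\begin{definition}
The \emph{vertex} is the $H_r$-module $V=V_r=\Z_{\rho_r}$.
\end{definition}

The only arc of $\rho_r$ of the form $(p,p+1)$ has $p=r$. Hence
\begin{equation}\label{eq:cap}
\capf_pV_r=0\quad(p\neq r),\qquad \capf_rV_r\cong V_{r-1}.
\end{equation}

Cut $L$ open on its marked component, and let $D$ be a blackboard-framed diagram of the resulting $(1,1)$-tangle. Let $D_n$ be the $(n,n)$-tangle in which the open strand is replaced by $n$ parallel copies. After circle removal, $\langle D_n\rangle$ is a complex of shifted matchings.

\begin{definition}[Khovanov \cite{KhCol}]
The complex $\rC_n(D)$ is obtained from $\langle D_n\rangle$ by sending the identity matching $\rho_n$ to $\Z$, and sending all other matchings and all dots to zero. Its cohomology is $\rKh_n(L)$.
\end{definition}

Since a categorified projector kills turnbacks, the unreduced complex used in \cite{LOS} is assembled from copies of the complex of the $n$-colored unknot, one for each generator of $\rC_n(D)$.

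From now on we fix $n>m\geq0$ with $n+m=2r$. The numbers of crossings of $D_n$ and $D_m$ have the same parity. When it is odd we shift both complexes by $(hq)^{1/2}$, so that all degrees are integers.

\subsection{Sliding the vertex}
We picture $V$ as a small disc with its first $n$ legs pointing up and its last $m$ legs pointing down. Any tangle diagram drawn around this disc yields an object in the derived category of an arc ring.

\begin{lemma}\label{lem:slide}
The diagram in which one further strand passes over the $n$ upper legs of $V$, and the diagram in which it passes instead over the $m$ lower legs, give isomorphic objects of $D^b(H_{r+1})$. The same holds for a strand passing under the legs.
\end{lemma}

\begin{proof}
We treat the first case, as the second is identical. Compose both diagrams with the braid that drags one end of the extra strand over the $m$ lower legs. This braid acts invertibly. After Reidemeister II moves, the second diagram becomes $\iota V$, where the functor $\iota=\cupf_1$ adds a small disjoint arc. The first becomes $\Gamma V$, where $\Gamma$ is the annular tangle in which this arc runs once around the disc, over all $2r$ legs. We must show that $\Gamma V\cong\iota V$.

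For each matching $a$, fix a homotopy equivalence $\Gamma a\simeq\iota a$ given by Reidemeister II moves. For a morphism $f\colon a\to b$, the map $\Gamma f$ determines a homotopy class of maps $\iota a\to\iota b$. Both objects lie in cohomological degree $0$, so this class is a single morphism $\Phi(f)$. The assignment $\Phi$ is additive and respects degrees and composition.

Let $x_p$ be a dot on the $p$th leg. Moving a dot past a crossing changes it by a sign, up to homotopy, and a dot at the outer boundary commutes with every map. Hence $\Phi(x_p)=\pm\iota(x_p)$.

Let $s\colon a\to b$ be a saddle between matchings, with reverse $s'$. The morphisms $\iota a\to\iota b$ of quantum degree $-1$ are the multiples of $\iota(s)$. So $\Phi(s)=\kappa\,\iota(s)$ and $\Phi(s')=\kappa'\iota(s')$ for some integers $\kappa,\kappa'$. By neck-cutting, $s's$ is the sum of dots on two different arcs of $a$. Applying $\Phi$ gives $\kappa\kappa'=\pm1$.

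It follows that $\Phi=\iota\circ\varphi$, where $\varphi$ is a graded automorphism of $H_r$ that fixes the identities and multiplies each saddle and dot by a sign.

Now let $P$ be a projective resolution of $V$. Then $\Gamma P$ is the total complex of a double complex with columns $\Gamma P^i\simeq\iota P^i$. Use the homological perturbation lemma to replace each column by $\iota P^i$. The new differential from one column to the next is $\Phi(d_P)$. All longer components vanish, because the new columns are concentrated in degree $0$. So $\Gamma P\simeq\iota\varphi(P)$. Finally, $\varphi(P)$ resolves the twist of $V$ by $\varphi$, and this twist is $V$ itself.
\end{proof}

Write $D_nV$ for the result of attaching $D_n$ to the upper legs of $V$, and $VD_m$ for the result of attaching $D_m$ to the lower legs.

\begin{proposition}\label{prop:change}
In $D^b(H_r)$ we have $D_nV\cong VD_m\cong\rC_m(D)\otimes V$.
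\end{proposition}

\begin{proof}
Move the vertex along the open strand of $D$ from bottom to top. The cable has $n$ strands ahead of the vertex and $m$ strands behind it. At each crossing of $D$, apply Lemma~\ref{lem:slide} once for every transverse strand. This gives the first isomorphism.

Since $m<r$, equation \eqref{eq:cap} shows that every turnback on the lower legs kills $V$. So every non-identity matching in $\langle D_m\rangle$ kills $V$. Dots also act by zero, and what remains of $VD_m$ is $\rC_m(D)\otimes V$.
\end{proof}

\section{Killing the last turnback}\label{sec:ss}

Exactly one turnback on the upper legs fails to kill $V$. Let $\cU\subset D^b(H_r)$ be the thick subcategory generated by the images of all the functors $\cupf_p$, and form the Verdier quotient
\[ \cQ=D^b(H_r)/\cU. \]
Here and below, thick subcategories are closed under quantum shifts. We shall see that $V$ survives in $\cQ$ and has many endomorphisms there. In this section the coefficients are $\C$.

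\subsection{The Grassmannian}
Let $K_r$ be the extended arc algebra of Chen-Khovanov \cite{ChK} and Stroppel \cite{Str}, for the block with $r$ labels of each kind. Its simple modules $M_\lambda$ and their injective hulls $I_\lambda$ are indexed by the Young diagrams $\lambda$ in an $r\times r$ box. Write $\lambda_0$ for the full box. Call $\lambda$ \emph{small} if it fits in the staircase $(r-1,\dots,1,0)$, and \emph{large} otherwise. In the diagrams of \cite{BS1}, the small $\lambda$ are those with $r$ cups, the empty $\lambda$ gives $\rho_r$, and only $\lambda_0$ has no cups. We use the following known results.

\begin{enumerate}
\item[(a)] The algebra $K_r$ is finite-dimensional, Koszul, and of finite global dimension. There is an idempotent $e$ with $eK_re=H_r$. We have $eM_\lambda=0$ exactly when $\lambda$ is large, and $eM_\emptyset=V$ \cite{BS1,BS2}.

\item[(b)] There are exact functors $G_p$ from $K_{r-1}$-modules to $K_r$-modules with $eG_p\cong\cupf_pe$. Up to shifts, the modules $G_pI_\mu$ are exactly the $I_\lambda$ with $\lambda\neq\lambda_0$. (The $G_p$ are projective functors of \cite[\S\S3--4]{BS2}. They insert a cup into the diagram of an indecomposable projective module, and commute with duality.)

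\item[(c)] Ungraded $K_r$-modules are equivalent to Schubert-constructible perverse sheaves on $\Gr(r,2r)$. The module $M_\lambda$ corresponds to the intersection complex of the Schubert variety $X_\lambda$ of dimension $|\lambda|$ \cite{Braden}, \cite[Theorem 5.8.1]{Str}. Ext groups may be computed in the derived category of sheaves \cite[Corollary 3.3.2]{BGS}. So $\Ext(M_{\lambda_0},M_{\lambda_0})$ is the ring $R=H^*(\Gr(r,2r))$, and $\Ext(M_{\lambda_0},M_\lambda)$ is a shift of the $R$-module $\IH^*(X_\lambda)$.

\item[(d)] Koszul duality is an equivalence from $D^b(K_r)$ to the bounded derived category of graded modules over the Ext algebra of $\bigoplus_\mu M_\mu$. It sends $M_\lambda$ to the projective module $\bigoplus_\mu\Ext(M_\mu,M_\lambda)$, and $I_\lambda$ to the corresponding simple module. A morphism of bidegree $(i,j)$ becomes a class in $\Ext^{i-j}$ of internal degree $j$ \cite[Theorem 2.12.6]{BGS}.
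\end{enumerate}

\begin{lemma}\label{lem:quotient}
The category $\cQ$ is equivalent to the quotient of $D^b(R)$ by the thick subcategory generated by the modules $\IH^*(X_\lambda)$ with $\lambda$ large. The vertex corresponds to the residue field $\C$.
\end{lemma}

\begin{proof}
Recall that for an idempotent $f$ in a finite-dimensional algebra $B$, the functor $D^b(B)\to D^b(fBf)$ is the Verdier quotient by the simple modules that $f$ kills.

By (a), therefore, $D^b(H_r)$ is the quotient of $D^b(K_r)$ by the large $M_\lambda$. Every $H_{r-1}$-module has the form $eM$, and $M$ has a finite injective resolution. So by (b), the modules $eI_\lambda$ with $\lambda\neq\lambda_0$ generate $\cU$. Thus $\cQ$ is the quotient of $D^b(K_r)$ by the large $M_\lambda$ together with these $I_\lambda$.

Now take the two quotients in the other order. By (c) and (d), the quotient by the $I_\lambda$ with $\lambda\neq\lambda_0$ is $D^b(R)$, and it sends $M_\lambda$ to a shift of $\IH^*(X_\lambda)$. The variety $X_\emptyset$ is a point, and we normalize the shift so that $M_\emptyset$ goes to $\C$.
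\end{proof}

The ring $R$ is a complete intersection:
\[ R=\C[c_1,\dots,c_r]/(f_{r+1},\dots,f_{2r}),\qquad 1+f_1+f_2+\cdots=(1+c_1+\dots+c_r)^{-1}. \]
Here the $c_a$ are the Chern classes of the tautological bundle, and $c_a$ and $f_a$ have degree $2a$. Following the method of Avramov-Buchweitz \cite{AB}, we test $R$-modules on hypersurfaces. For $\alpha=(\alpha_{r+1},\dots,\alpha_{2r})\in\C^r$ with $\alpha_{r+1}=1$, let $S_\alpha$ be the local ring at the origin of the hypersurface $\sum\alpha_\ell f_\ell=0$.

\begin{lemma}\label{lem:large}
If $\lambda$ is large, then $\IH^*(X_\lambda)$ has finite projective dimension over every $S_\alpha$.
\end{lemma}

\begin{proof}
A large diagram contains an $a\times b$ rectangle with $a+b=r+1$. The open cell of $X_\lambda$ consists of echelon matrices whose free entries have the shape $\lambda$. Set the free entries outside the rectangle to zero and take the closure. This gives a subvariety
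\[ G=\{E: E'\subset E\subset E''\}\cong\Gr(a,a+b) \]
of $X_\lambda$ that meets the open cell. Here $E'$ and $E''$ are fixed subspaces of dimensions $r-a$ and $r+b$.

We have $H^*(G)=\C[c_1,\dots,c_r]/J$, where $J$ is generated by the regular sequence
\[ c_{a+1},\dots,c_r,\ f_{b+1},\dots,f_{r+1}. \]
For degree reasons, $f_\ell\in(c_1,\dots,c_r)J$ when $\ell>r+1$. So after localizing we may replace $f_{r+1}$ in this sequence by $\sum\alpha_\ell f_\ell$. Hence $H^*(G)$ is the quotient of $S_\alpha$ by a regular sequence, and has finite projective dimension.

Let $Y$ be a smooth projective resolution of the closure of the Borel orbit of the flag $E'\subset E''$. Let $Z\to Y$ be the $\Gr(a,a+b)$-bundle of intermediate subspaces $E$. The image of the evident map $Z\to\Gr(r,2r)$ is the closure of the union of the Borel translates of $G$, which is $X_\lambda$. By the decomposition theorem \cite{BBD}, a shift of $\IH^*(X_\lambda)$ is a summand of the $R$-module $H^*(Z)$.

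By the Leray-Hirsch theorem, the submodules $H^{\geq d}(Y)\cdot H^*(Z)$ filter $H^*(Z)$ with quotients that are sums of shifts of $H^*(G)$. So $H^*(Z)$ and its summands have finite projective dimension over $S_\alpha$.
\end{proof}

The singularity category $D_{\rm sg}(S)$ of a ring $S$ is the quotient of $D^b(S)$ by the perfect complexes. By the last two lemmas, restriction of scalars gives exact functors
\begin{equation}\label{eq:psi}
\Psi_\alpha\colon\cQ\to D_{\rm sg}(S_\alpha),\qquad\Psi_\alpha(V)=\C.
\end{equation}
For $\alpha=(1,0,\dots,0)$ we can keep the grading by using the graded ring $S=\C[c_1,\dots,c_r]/(f_{r+1})$. We write $\Psi$ for this graded functor.

\subsection{A Clifford algebra}
We recall the cohomology of the residue field of a complete intersection \cite{Sj,AB,Buch}. The algebra $\Ext_R(\C,\C)$ is generated by classes $\varepsilon_a\in\Ext^1$ dual to the $c_a$ and central classes $u_\ell\in\Ext^2$ dual to the $f_\ell$. It is free over $\C[u_{r+1},\dots,u_{2r}]$ on the ordered products $\varepsilon_I$, for $I\subset\{1,\dots,r\}$. For a suitable choice of sign of the $u_\ell$,
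\[ \varepsilon_a\varepsilon_b+\varepsilon_b\varepsilon_a=\sum_\ell\frac{\partial^2f_\ell}{\partial c_a\partial c_b}(0)\,u_\ell. \]
The same description holds for $S_\alpha$, with a single class $u$. Restriction of scalars sends $\varepsilon_a\mapsto\varepsilon_a$ and $u_\ell\mapsto\alpha_\ell u$, and passing to $D_{\rm sg}(S_\alpha)$ inverts $u$. By (d), the bidegrees of these classes as endomorphisms of $V$ are
\begin{equation}\label{eq:degrees}
|\varepsilon_a|=(1-2a,-2a),\qquad|u_\ell|=(2-2\ell,-2\ell).
\end{equation}

The quadratic part of $f_{r+1}$ is $\sum_{a+b=r+1}c_ac_b$, which is non-degenerate. So the endomorphisms of $\Psi(V)$ form the Clifford algebra
\[ \Cl=\C[u^{\pm1}]\langle\varepsilon_1,\dots,\varepsilon_r\rangle/(\varepsilon_a\varepsilon_b+\varepsilon_b\varepsilon_a=2\delta_{a+b,r+1}u),\qquad|u|=(-2r,-2r-2). \]
All of its quantum degrees are even, so cohomological parity is the same on the two sides of Koszul duality. By non-degeneracy, the elements of $\Cl$ that supercommute with every $\varepsilon_a$ are exactly those of $\C[u^{\pm1}]$.

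Let $T(X)$ be the space of morphisms of all bidegrees from $\C$ to $\Psi(X)$. We have proved the following.

\begin{proposition}\label{prop:T}
The functor $T$ is a cohomological functor from $\cQ$ to bigraded right $\Cl$-modules, with $T(V)=\Cl$. Left multiplication by each $\varepsilon_a$ is induced by an endomorphism of $V$ in $\cQ$.\qed
\end{proposition}

\subsection{The spectral sequence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attaching $D_n$ to the upper legs gives a bounded complex $F=(F^i)$ of exact endofunctors of $H_r$-mod. For a bounded complex $X$ of modules, filter the total complex $FX$ by the subcomplexes $F^{\geq i}X$ and apply $T$. We get a spectral sequence $(E_s(X),d_s)$ of right $\Cl$-modules that converges to $T(FX)$. The differential $d_s$ has total bidegree $(1,0)$ and raises the filtration degree by $s$.

Each non-identity matching in $\langle D_n\rangle$ has a turnback at the top, so its functor takes values in $\cU$. Therefore
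\[ E_1(X)=\rC_n(D)\otimes T(X), \]
naturally in $X$. In particular, a chain map whose cone lies in $\cU$ induces an isomorphism on every page. So the pages and their differentials are functorial on $\cQ$.

We need one sign. The isomorphism $F(X[1])\cong(FX)[1]$ is $(-1)^i$ on $F^i$, and shifting a triangle negates its connecting map. So under the identification $E_s(X[1])=E_s(X)[1]$, the differential $d_s$ is multiplied by $(-1)^{s-1}$.

Now take $X=V$. By Proposition~\ref{prop:T} the odd elements $\varepsilon_a$ act on the left of every page. They act on $E_1=\rC_n(D)\otimes\Cl$ through the second factor, and
\begin{equation}\label{eq:sign}
d_s\,\varepsilon_a=(-1)^{s-1}\varepsilon_a\,d_s.
\end{equation}
Since dots act by zero on $V$, the map $d_1$ is the differential of $\rC_n(D)$. Hence $E_2=\rKh_n(L;\C)\otimes\Cl$.

Suppose inductively that $E_s=W\otimes\Cl$, with both actions on the second factor. Here $W$ is a bigraded vector space whose cohomological degree is the filtration degree. By right linearity we may write $d_s=\sum_t g_t\otimes z_t$. The $g_t$ are linearly independent homogeneous endomorphisms of $W$ of cohomological degree $s$. The $z_t\in\Cl$ have cohomological degree $1-s$ and act by left multiplication.

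Equation \eqref{eq:sign} says that each $z_t$ supercommutes with all the $\varepsilon_a$. So $z_t$ is a multiple of a power of $u$. Consequently $d_s=0$ unless $s=1+2kr$ for some $k\geq1$, and in that case
\[ d_s=\partial_k\otimes u^k,\qquad|\partial_k|=(1+2kr,\,2k(r+1)). \]
As $u$ is invertible, $\partial_k^2=0$ and $E_{s+1}=H(W,\partial_k)\otimes\Cl$. This completes the induction and defines the $(W_k,\partial_k)$.

Next we identify the limit. By Proposition~\ref{prop:change},
\[ T(FV)\cong\rKh_m(L;\C)\otimes\Cl, \]
and $W_\infty\otimes\Cl$ is the associated graded of a finite filtration of this module. The grading $w$ vanishes on $u$ and takes the value $r+1-2a$ on $\varepsilon_a$. Compare ranks over $\C[u^{\pm1}]$ in each $w$-degree. We find that the Poincar\'e polynomials of $W_\infty$ and $\rKh_m(L;\C)$ for the grading $w$ become equal in $\Z[z^{\pm1}]$ after multiplication by $\prod_a(1+z^{r+1-2a})$. This factor is non-zero, so they are equal.

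Finally, a chain map $\langle D_n\rangle\to\langle D'_n\rangle$ induces a map of spectral sequences. On $E_1$ it is the induced map $\rC_n(D)\to\rC_n(D')$ tensored with the identity of $\Cl$. It therefore induces maps on all the $(W_k,\partial_k)$, and these are isomorphisms if the chain map is a homotopy equivalence. This proves invariance.
\end{proof}

\section{Lifting the change of color}\label{sec:lift}

We return to integer coefficients, with $\cU$ and $\cQ$ defined as before.

\subsection{A periodicity of the vertex}
We use the symbols $\theta_a=h^{2a-1}q^{2a}$ and $v_a=h^{2a}q^{2a+2}$ also as monomials in Poincar\'e series.

\begin{lemma}\label{lem:period}
There is a class $v\in\Ext_{H_r}(V,V)$ of bidegree $(2r,2r+2)$ whose cone lies in $\cU$, and such that $\capf_p(v)=0$ for all $p$. Over any field, the Poincar\'e series $P_r$ of $\Ext_{H_r}(V_r,V_r)$ satisfies, coefficient by coefficient,
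\[ P_r\leq\prod_{a=1}^r\frac{1+\theta_a}{1-v_a}. \]
\end{lemma}

\begin{proof}
For $0\leq s<r$, put $B_s=\cupf_{r+s}V_{r-1}$. Let $b_s$ be the matching obtained by inserting the arc $(r+s,r+s+1)$ into $\rho_{r-1}$, so that $b_0=\rho_r$. The component of $B_s$ at $b_s$ is $A$. Its other non-zero components are copies of $\Z$, at the matchings obtained from $b_s$ by a saddle between the inserted arc and a neighboring arc. These matchings are $b_{s-1}$ and $b_{s+1}$, whenever these indices are in range.

Omitting shifts, consider the sequence
\[ 0\to V\to B_0\to\cdots\to B_{r-1}\xrightarrow{\ x\ }B_{r-1}\to\cdots\to B_0\to V\to0. \]
The middle map is a dot on the cup, and the maps between different $B_s$ are saddles. The first map is the inclusion of the lowest degree of $B_0$, and the last is the projection to its highest degree.

At the matching $b_s$, every map $\Z\to A$ in this sequence is $1\mapsto x$, and every map $A\to\Z$ is reduction modulo $x$. For $s<r-1$ we see two copies of $\Z\to A\to\Z$, and for $s=r-1$ we see $\Z\to A\xrightarrow{x}A\to\Z$. So the sequence is exact.

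Let $v$ be its class. Adding the degrees of the maps gives the stated bidegree. The cone of $v$ is built from the $B_s$, so it lies in $\cU$. By \eqref{eq:cap} we need only check $\capf_p(v)=0$ for $p=r$. The functor $\capf_r$ sends $B_0$ to $A\otimes V_{r-1}$, sends $V$ and $B_1$ to $V_{r-1}$, and kills the other $B_s$. It therefore turns the sequence into the tensor product of $V_{r-1}$ with an exact complex of free abelian groups, which splits.

By adjunction and \eqref{eq:cap}, $\Ext(B_s,V)$ vanishes for $s>0$ and is a shift of $\Ext(V_{r-1},V_{r-1})$ for $s=0$. So precomposition with $v$ on $\Ext(V,V)$ fits into a long exact sequence whose third term has Poincar\'e series at most $(1+\theta_r)P_{r-1}$. The two summands come from the two copies of $B_0$. Hence
\[ P_r\leq v_rP_r+(1+\theta_r)P_{r-1}, \]
and the bound follows by induction from $P_0=1$.
\end{proof}

\begin{proposition}\label{prop:end}
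The bigraded group of endomorphisms of $V$ in $\cQ$ is isomorphic to $\Lambda[\theta_1,\dots,\theta_r]\otimes\Z[v_1,\dots,v_{r-1},v_r^{\pm1}]$.
\end{proposition}

\begin{proof}
By adjunction, precomposition with $v$ kills $\Ext(V,\cupf_pM)$. So the colimit of $\Ext(V,-)$ along $v$ vanishes on $\cU$. Since $v$ is invertible in $\cQ$, this colimit computes the morphisms out of $V$ in $\cQ$. The same holds over any field.

The third term of the long exact sequence above is supported in a region $i\leq\frac{r-1}{r}j+\text{const}$. The constant is independent of the field, so this also holds over $\Z$. The bidegree of $v$ has the greater slope $\frac{r}{r+1}$. Hence the colimit stabilizes in each bidegree, and is finitely generated there. By Lemma~\ref{lem:period}, its dimension with any field of coefficients is at most the rank of the group in the statement. By universal coefficients, it now suffices to prove the opposite inequality over $\C$.

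Lemma~\ref{lem:quotient} gives a map from $\Ext_R(\C,\C)$ to the endomorphisms of $V$ in $\cQ$. We claim that it is injective. A bihomogeneous element has the form $\sum_I\varepsilon_I\,p_I(u_{r+1},\dots,u_{2r})$, where each polynomial $p_I$ is homogeneous in the usual sense. If the element vanishes in $\cQ$, then the functors \eqref{eq:psi} show that $p_I(\alpha)=0$ whenever $\alpha_{r+1}=1$. So every $p_I$ is zero, as claimed.

The endomorphisms of $V$ in $\cQ$ are periodic under $v$, and $|v|=-|u_{r+1}|$. So their dimension in each bidegree is at least that of $\Ext_R(\C,\C)[u_{r+1}^{-1}]$. By \eqref{eq:degrees},
\[ |\theta_a|=|\varepsilon_{r+1-a}|+|v|,\qquad|v_a|=|u_{2r+1-a}|+2|v|. \]
This localization therefore has the same Poincar\'e series as the group in the statement.
\end{proof}

\subsection{The spectral vertex}
Lawson-Lipshitz-Sarkar \cite{LLS1,LLS2} construct graded spectral categories $\cH_r$ with chains $H_r$, whose morphism spectra are finite wedges of $0$-spheres. To a tangle diagram in a disc with holes they assign a multimodule over these, whose chains give Khovanov's complex. Up to the usual shifts it is invariant under Reidemeister moves, and gluing diagrams corresponds to the derived tensor product \cite[\S\S2,\,4]{LLS2}.

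We regrade their spectra so that $H_{-i}$ in quantum degree $j$ is our cohomology in bidegree $(i,j)$. For closed links, these spectra are then Spanier-Whitehead dual to those used in \cite{LS,LOS}.

The category $\cH_r$ lies in non-positive quantum degrees. Its degree $0$ part is therefore a quotient, consisting of one sphere spectrum for each matching. Pulling back along this quotient gives lifts of the modules $\Z_a$. We write $\V=\V_r$ for the lift of $V_r$, and $\V_r^{\rm op}$ for the corresponding right module. More generally, a module or bimodule concentrated in one quantum degree is pulled back from the degree $0$ part, and so is determined by its components.

\begin{definition}\label{def:spectrum}
Let $\X(D_n)$ be the $\cH_n$-module of the tangle $D_n$. The \emph{reduced $n$-colored stable homotopy type} of $L$ is
\[ \rX_n(L)=\V_n^{\rm op}\otimes_{\cH_n}\X(D_n). \]
\end{definition}

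The module $\X(D_n)$ is built from finitely many shifted representable modules. So $\rX_n(L)$ is a finite spectrum with chains $\rC_n(D)$. It is an invariant of $L$ because $\X(D_n)$ is.

Let $\cD_r$ be the stable $\infty$-category of graded $\cH_r$-modules whose underlying spectra are finite. For $M,N\in\cD_r$, compute the graded mapping spectrum $\map(M,N)$ using the reduced bar resolution relative to the degree $0$ part of $\cH_r$. In each quantum degree, only finitely many terms contribute. So $\map(M,N)$ is finite in each quantum degree, and
\begin{equation}\label{eq:chains}
C_*\map(M,N)\simeq\RHom_{H_r}(C_*M,C_*N).
\end{equation}

\begin{proposition}\label{prop:spectralchange}
In $\cD_r$ we have $D_n\V\simeq\V D_m\simeq\rX_m(L)\wedge\V$.
\end{proposition}

\begin{proof}
For the first equivalence it is enough to lift Lemma~\ref{lem:slide}. As in its proof, this amounts to showing $\Gamma\V\simeq\iota\V$. We already know that the chains of these two modules are isomorphic in the derived category.

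Let $N$ be the quantum degree $0$ part of $\map(\iota\V,\Gamma\V)$. By \eqref{eq:chains} and adjunction,
\[ H_{-i}(N)\cong\Ext^{i,0}(\iota V,\iota V)\cong\Ext^{i,0}(V,V)\oplus\Ext^{i,2}(V,V). \]
In the bound of Lemma~\ref{lem:period}, the only monomials of quantum degree at most $2$ are $1$ and $\theta_1$. So $H_{-i}(N)=0$ for $i\geq2$. The finite spectrum $N$ is thus $(-2)$-connected, and the Hurewicz map $\pi_0N\to H_0N$ is onto. Hence the isomorphism on chains is induced by a map $\iota\V\to\Gamma\V$. By Whitehead's theorem this map is an equivalence.

For the second equivalence, replace $D_m$ in the diagram $\V D_m$ by a hole. This gives an $(\cH_r,\cH_m)$-bimodule whose component at a matching $a$ of $2m$ points is $\V a$. By \eqref{eq:cap}, this component is contractible unless $a$ is the identity, when it is $\V$. The bimodule is therefore a single sphere in a single quantum degree, and so is equivalent to $\V\wedge\V_m^{\rm op}$. Now tensor with $\X(D_m)$.
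\end{proof}

\subsection{The filtration}
\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $\cU'\subset\cD_r$ be the thick subcategory generated by the images of the functors $\cupf_p\colon\cD_{r-1}\to\cD_r$. Let $\cT(M)$ be the graded spectrum of maps from $\V$ to $M$ in $\cD_r/\cU'$, and put $\cT_r=\cT(\V)$.

We have $\cT_r=\map(\V,\V^\infty)$, where $\V\to\V^\infty$ is the localization in $\operatorname{Ind}\cD_r$. This means that its fiber lies in $\operatorname{Ind}\cU'$, and that $\V^\infty$ receives no non-zero maps from $\cU'$. Formula \eqref{eq:chains} extends to ind-objects $N$ by taking filtered colimits.

On chains, the fiber becomes an object of $\operatorname{Ind}\cU$. By \eqref{eq:chains}, $C_*\V^\infty$ receives no non-zero maps from shifts of the modules $\cupf_p\Z_a$, and these generate $\cU$. So $C_*\V^\infty$ is the localization of $V$ away from $\cU$. Thus $H_*(\cT_r)$ is the group of endomorphisms of $V$ in $\cQ$, and part (1) follows from Proposition~\ref{prop:end}.

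For part (2), replace $D_n$ in the diagram $D_n\V$ by a hole, and apply $\cT$ to the resulting bimodule. We obtain a right $\cH_n$-module $B$ with components $B(a)=\cT(a\V)$. Since $\cT$ is exact and $\X(D_n)$ is built from finitely many representable modules, Proposition~\ref{prop:spectralchange} gives
\[ B\otimes_{\cH_n}\X(D_n)\simeq\cT(D_n\V)\simeq\rX_m(L)\wedge\cT_r. \]
If $a$ is not the identity matching, then $a\V\in\cU'$ and $B(a)$ is contractible. At the identity matching, $B$ has the component $\cT_r$.

Because $\cH_n$ does not raise quantum degrees, the parts of $B$ in quantum degrees at most $j$ form a filtration by submodules. The $j$th quotient is concentrated in one quantum degree, so it is $\cT_r^j\wedge\V_n^{\rm op}$. Tensoring with $\X(D_n)$ gives a filtration with quotients $\cT^j_r\wedge\rX_n(L)$. In a fixed total quantum degree, each of the finitely many cells of $\X(D_n)$ involves only one value of $j$. So the filtration is finite in each quantum degree.
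\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The framed unknot}
The $n$-cable of a positive kink is isotopic to a full twist together with $n$ single kinks. Each single kink contributes the shift $h^{-1/2}q^{-3/2}$. Only the identity smoothing of the full twist survives in $\rC_n$, and it has the shift $(hq)^{-n(n-1)/2}$. So raising the framing of the marked component of any link by $1$ shifts $\rKh_n$ by
\begin{equation}\label{eq:framing}
h^{-n^2/2}q^{-n(n+2)/2}.
\end{equation}
The bidegrees of these shifts for the colors $m$ and $n$ differ by $(n-m)\cdot(r,r+1)$. The framed unknots thus show that the last isomorphism in Theorem~\ref{thm:main} cannot preserve any linear combination of $i$ and $j$ other than the multiples of $w$.

\subsection{Knots with an even color}
\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Put $n=2r$. By reordering the critical points of a concordance, one sees that two concordant knots admit ribbon concordances to a common third knot. So it suffices to treat a ribbon concordance from $K$ to $K'$.

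Cut the concordance open along a monotone arc and take $n$ parallel copies. This gives a concordance without local maxima between the $0$-framed cables $D_n$ and $D'_n$. It and its reverse induce chain maps
\[ \langle D_n\rangle\to\langle D_n'\rangle\to\langle D_n\rangle \]
of bidegree $(0,0)$ \cite{BN}. Closing up with any matching gives a ribbon concordance of links. Levine-Zemke \cite{LZ} show that such a concordance, followed by its reverse, induces the identity on Khovanov cohomology up to sign. So the composite is a quasi-isomorphism of bounded complexes of projective $H_n$-modules, and hence a homotopy equivalence.

By the last paragraph of the proof of Theorem~\ref{thm:main}, we get maps $W_\infty(K)\to W_\infty(K')\to W_\infty(K)$ of bidegree $(0,0)$ whose composite is invertible. Both spaces are one-dimensional, so $\vartheta_r(K)=\vartheta_r(K')$.

Clearly $\vartheta_r$ vanishes on the unknot. For the right-handed trefoil, start from the standard diagram, which has framing $3$. Its cable has $3n^2$ crossings, and the smoothing with all crossings $0$-resolved has $n$ closed circles. Changing one resolution raises the quantum shift by $1$ and adds at most one circle. So every generator of $\rC_n$ has quantum degree at least $-3n^2/2-n$. By \eqref{eq:framing}, this bound becomes $2n$ in framing $0$. Hence $\vartheta_r>0$.
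\end{proof}

\subsection{The $2$-colored trefoil}
The following illustration is not used in any proof. Setting $a=q^2$ in the description of the $2$-colored trefoil proposed in \cite{GGS} gives nine generators, in bidegrees
\[ (0,4),\ (4,10),\ (5,12),\ (6,12),\ (7,14),\ (8,16),\ (9,18),\ (11,20),\ (12,22). \]
For $(n,m)=(2,0)$ the differential $\partial_k$ has bidegree $(1+2k,4k)$, and the survivor satisfies $j=2i$. The generator in bidegree $(0,4)$ must therefore cancel, and its only possible partner is $(5,12)$, by way of $\partial_2$. So one should not expect the spectral sequence to collapse after its first differential. The pairs
\[ (4,10)\to(7,14),\qquad(8,16)\to(11,20),\qquad(9,18)\to(12,22) \]
all have the bidegree of $\partial_1$. Cancelling them leaves $(6,12)$, which lies on the required line.

\subsection{A conjecture on connected sums}
The complex $\rC_n$ of a connected sum is the tensor product of the complexes of the summands. We have not shown that the higher pages of Theorem~\ref{thm:main} satisfy a K\"unneth formula. Such a formula would imply the following.

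\begin{conjecture}
For every $r\geq1$, the invariant $\vartheta_r$ is a homomorphism from the smooth concordance group to $\Z$.
\end{conjecture}

\end{document}
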